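\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\fotwo}{\ensuremath{\mathbf{FO}^2}\xspace}
\newcommand{\aut}{\mathsf{A}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quadratic-Delay Model Enumeration of Two-Variable Logic
via Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meng, Pu, Niu, Wang, Wang and Ku\v{z}elka proved that the models of a
fixed two-variable sentence over a domain of size $n$ can be listed with
delay $\widetilde{O}(n^2)$. We give a short, self-contained proof of this
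theorem. A model is built row by row, where a row consists of the binary
facts between one element and all later ones. By copying or deleting a
single element, we show that the rows that can be completed to a model
are recognized by a finite automaton. They can therefore be listed with
linear delay, and a model has $n$ rows. Equality needs no separate
argument.
\end{abstract}

\begin{IEEEkeywords}
two-variable logic, model enumeration, delay complexity, regular
languages.
\end{IEEEkeywords}

\section{Introduction}

Exhaustive testing and the generation of combinatorial objects both call
for a list of all structures that meet a specification. When the
specification is a first-order sentence $\Gamma$, this is the \emph{model
enumeration} problem: on input $n$, output each model of $\Gamma$ over
$[n]=\{1,\dots,n\}$ exactly once. The list may be exponentially long, so
an algorithm is judged by its \emph{delay}, the longest time it runs
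without producing an output. The sentence is regarded as fixed.

For the two-variable fragment \fotwo, models can be
counted~\cite{beame} and sampled~\cite{sampling} in time polynomial in
$n$, with an exponent that depends on $\Gamma$. Meng et
al.~\cite{meng} showed that enumeration is possible with delay
$\widetilde{O}(n^2)$ for every $\Gamma$. Up to logarithmic factors, this
is the time needed to write down one binary relation.

Their algorithm fixes the facts about one pair of elements at a time, and
after each step tests whether the partial structure can be completed.
Most of their proof is devoted to making this test run in
$\widetilde{O}(1)$ time. We show that much of this work can be avoided
by treating all pairs that involve one element together, as a word.

\subsection{Our Contributions}

We give a new proof of the following result, which contains Theorems~1
and~2 of~\cite{meng}.

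\begin{theorem}\label{th:main}
Let $\Gamma$ be an \fotwo sentence, with or without equality. Given
$n\ge 1$, the models of $\Gamma$ over $[n]$ can be enumerated with a delay
of $O(n^2)$ operations on $O(\log n)$-bit words, and hence with delay
$\widetilde{O}(n^2)$. The algorithm is computable from $\Gamma$.
\end{theorem}

The proof is simpler than that of~\cite{meng} in four ways.
\begin{itemize}
\item Both proofs show that satisfiability depends on the number of
elements of each kind only up to a threshold. In~\cite{meng}, a whole
class of elements is rebuilt, with a conflict-resolution procedure for
witnesses outside the class and a cyclic construction for those inside.
We delete one well-chosen element, and no conflict arises
(Proposition~\ref{pr:threshold}).
\item In~\cite{meng}, a half-finished row is encoded, through three
reductions, as a configuration of an auxiliary sentence, and this
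configuration is maintained during the search. Here a half-finished row
is just a state of an automaton (Lemma~\ref{le:rows}).
\item The unary facts, which~\cite{meng} enumerates through template
configurations, integer partitions and set partitions, are listed by the
same routine as the rows (Lemma~\ref{le:words}).
\item One argument covers sentences with and without equality.
\end{itemize}
The price is a threshold that is cubic, rather than quadratic, in the
number of existential conjuncts. This affects only the constant that
depends on $\Gamma$. Every result that we use is proved below.

\subsection{Related Work}

The closest work is~\cite{meng}, which contains the only earlier proof of
Theorem~\ref{th:main} that we know. From it we keep the order of the
search, with unary facts first and then one element at a time, and the
idea of a threshold. Recording the witnesses that an element still lacks
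is also done there and in the sampler of~\cite{sampling}. The same
two-stage search has since been used for knowledge
compilation~\cite{compilation}.

Copying an element and redirecting witnesses are classical tools for
\fotwo~\cite{gkv}; see also~\cite{lutz}. Our copying step is the one used
in~\cite{meng}. Our deletion step reserves a few elements and protects
their witnesses, an idea that we take from the small substructure
construction of Kiero\'nski and Otto~\cite{ko}. We apply it to one element
at a time.

Backtracking without dead ends is a standard way to bound
delay~\cite{readtarjan}. Listing the words of a given length in a regular
language with linear delay is due to M\"akinen~\cite{makinen}; see
also~\cite{ackerman}. Lemma~\ref{le:words} is a routine variant of that
result.

\section{Preliminaries}

\subsection{First-Order Logic}

An \fotwo formula uses only the variables $x$ and $y$, unary and binary
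predicates, and possibly equality.\footnote{The bound on the arity is
implicit in~\cite{meng}, and it is necessary: there are $2^{n^3}$ ternary
relations on $[n]$. For constants, see Remark~\ref{re:constants}.}
Models are not identified up to isomorphism. We need Scott's normal
form~\cite{scott,gkv} in a version that preserves the models.

\begin{lemma}\label{le:scott}
From an \fotwo sentence $\Gamma$ one can compute a sentence
\begin{equation}\label{eq:snf}
\forall x\forall y:\phi(x,y)\ \land
\bigwedge_{k\in[m]}\forall x\exists y:\beta_k(x,y),
\end{equation}
with $m\ge1$ and with $\phi,\beta_k$ quantifier-free, that uses some fresh
unary predicates. Dropping these predicates is a bijection from its models
over $[n]$ to those of $\Gamma$.
\end{lemma}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Take an innermost quantified
subformula, which is $\exists y:\psi(x,y)$ up to exchanging the variables.
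Replace it by $P(x)$ for a fresh $P$, and set aside the conjuncts
\[
\forall x\forall y:\psi\to P(x)
\quad\text{and}\quad
\forall x\exists y:P(x)\to\psi .
\]
Together they say that $P(x)$ is equivalent to $\exists y:\psi$. So they
determine $P$, and the replacement changes no truth value. Repeat until a
quantifier-free formula $\theta$ remains, add
$\forall x\forall y:\theta$, and merge the universal conjuncts. As
$\Gamma$ contains a quantifier, $m\ge1$.
\end{proof}

From now on, $\Gamma$ has the form~\eqref{eq:snf}.

\subsection{Types, Labels and Configurations}

The \emph{1-type} of an element $a$ gives the truth values of all atoms
$P(a)$ and $R(a,a)$. The \emph{2-type} of a pair $(a,b)$ of distinct
elements gives those of all atoms $R(a,b)$ and $R(b,a)$; it determines the
2-type of $(b,a)$. A structure on $[r]$ amounts to a free choice of a
1-type for each element and a 2-type for each pair $a<b$.

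Let $\psi$ be quantifier-free. The truth of $\psi(a,a)$ depends only on
the 1-type of $a$. For $a\ne b$, the truth of $\psi(a,b)$ depends only on
the two 1-types and the 2-type of $(a,b)$. This holds with equality too,
since $x=y$ is true in the first case and false in the second.

\begin{definition}[Labels and their models]\label{de:model}
A \emph{label} is a pair $(\tau,D)$ of a 1-type $\tau$ and a set
$D\subseteq[m]$ of \emph{demands}. Let $\Lambda$ be the finite set of
labels. A \emph{model of the word}
$w=(\tau_1,D_1)\cdots(\tau_r,D_r)$ is a structure on $[r]$ in which
\begin{itemize}
\item[(a)] each element $i$ has 1-type $\tau_i$;
\item[(b)] $\phi(i,j)$ holds for all $i\ne j$;
\item[(c)] each demand $k\in D_i$ has a \emph{witness}, that is, an
element $j\ne i$ with $\beta_k(i,j)$.
\end{itemize}
A word is \emph{satisfiable} if it has a model. The empty word has exactly
one model, the empty structure.
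\end{definition}

Permuting the letters of $w$ only renames the elements. So satisfiability
depends only on the \emph{configuration} of $w$, the vector that counts
the occurrences of each label.

\subsection{Delay and Backtracking}

Our delay bounds include the time before the first output and the time
after the last one. Constants hidden by $O(\cdot)$ depend only on
$\Gamma$.

\begin{lemma}\label{le:tree}
Suppose that all leaves of a finite rooted tree have depth $d$, and that
the children of any node can be listed with delay $t\ge1$. Then the leaves
can be visited with delay $O((d+1)t)$.
\end{lemma}
\begin{proof}
Use depth-first search. Before the first leaf, between consecutive
leaves, and after the last leaf, the search goes up at most $d$ edges and
down at most $d$ edges. Each move costs one request for a next child.
\end{proof}

\section{Configuration Decision Problem}

To avoid dead ends, the search must solve the following problem.

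\begin{problem}
Given a word $w\in\Lambda^*$, decide whether it is satisfiable.
\end{problem}

We show that it suffices to count each label up to
\[
\delta=m+m^2+m^3 .
\]

\begin{proposition}\label{pr:threshold}
If the label $\ell$ occurs at least $\delta$ times in $w$, then $w$ is
satisfiable if and only if $w\ell$ is.
\end{proposition}
\begin{proof}
($\Rightarrow$) In a model of $w$, take distinct elements $a,a'$ with
label $\ell$. Add an element $c$ with their 1-type. Give $(c,a)$ the
2-type of $(a,a')$, and for every other old element $b$ give $(c,b)$ the
2-type of $(a,b)$. Each new pair copies an old pair, 1-types included, so
(b) holds. The witnesses of $a$ also serve $c$, so (c) holds.

($\Leftarrow$) In a model of $w\ell$, choose a witness for every demand of
every element. Let $W(b)$ be the set of witnesses chosen for $b$, so that
$|W(b)|\le m$, and write $W(X)=\bigcup_{b\in X}W(b)$. Fix a set $K$ of $m$
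elements with label $\ell$. More than $\delta$ elements have label $\ell$,
so one of them satisfies
\[
a\notin K\cup W(K)\cup W(W(K)).
\]
We make $a$ unnecessary and then delete it.

Consider any $b$ with $a\in W(b)$. By the choice of $a$,
\begin{equation}\label{eq:client}
b\notin K\cup W(K).
\end{equation}
The set $W(b)$ has at most $m$ members, and its member $a$ lies outside
$K$. Hence there is some $c_b\in K\setminus W(b)$. Overwrite the 2-type of
$(b,c_b)$ with that of $(b,a)$.

Do this for all such $b$. No pair is written twice, because $b$ is the
only member of $\{b,c_b\}$ outside $K$. No chosen witness is lost, because
$c_b\notin W(b)$ and, by~\eqref{eq:client}, $b\notin W(c_b)$. Since $c_b$
and $a$ have the same 1-type, (b) still holds, and $c_b$ now witnesses
every demand of $b$ that $a$ witnessed. Deleting $a$ therefore leaves a
model of $w$, up to renaming the elements.
\end{proof}

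\begin{corollary}\label{co:regular}
The satisfiable words are recognized by a deterministic finite automaton
$\aut$ that is computable from $\Gamma$.
\end{corollary}
\begin{proof}
The states are the vectors in $\{0,\dots,\delta\}^{\Lambda}$, and the
initial state is zero. Reading $\ell$ increments the $\ell$-th coordinate
unless it already equals $\delta$. A state is accepting if the words with
exactly that configuration are satisfiable. This can be decided by trying
all structures with at most $\delta|\Lambda|$ elements. By
Proposition~\ref{pr:threshold}, lowering the counts above $\delta$ to
$\delta$ does not affect satisfiability, so $\aut$ is correct.
\end{proof}

\section{Unary Substructure Enumeration}

Both phases of the algorithm call the following routine.

\begin{lemma}\label{le:words}
Fix a deterministic finite automaton over an alphabet $\Sigma$. Given
$\Sigma_1,\dots,\Sigma_r\subseteq\Sigma$, the accepted words in
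$\Sigma_1\times\dots\times\Sigma_r$ can be listed with delay $O(r+1)$.
\end{lemma}
\begin{proof}
Let $F_r$ be the set of accepting states. For $i=r,\dots,1$, let $F_{i-1}$
be the set of states from which some letter of $\Sigma_i$ leads into
$F_i$. Computing these sets takes time $O(r+1)$. If the initial state is
not in $F_0$, there is nothing to list.

Otherwise, consider the tree of all prefixes in
$\Sigma_1\times\dots\times\Sigma_i$, for $0\le i\le r$, that lead from the
initial state into $F_i$. Every node of depth less than $r$ has a child,
and the nodes of depth $r$ are the required words. If each node on the
current path stores its state, its children can be listed in constant
time. Apply Lemma~\ref{le:tree}.
\end{proof}

Call a label $(\tau,D)$ \emph{initial} if $\tau$ makes $\phi(x,x)$ true
and $D$ consists of those $k$ for which $\tau$ makes $\beta_k(x,x)$ false.
Let $\Lambda_0$ be the set of initial labels.

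\begin{lemma}\label{le:unary}
A structure on $[n]$ is a model of $\Gamma$ if and only if it is a model
of some word in $\Lambda_0^n$, and this word is then unique. The
satisfiable words in $\Lambda_0^n$ can be listed with delay $O(n)$.
\end{lemma}
\begin{proof}
Split each conjunct of~\eqref{eq:snf} into the cases $x=y$ and $x\ne y$.
The definition of an initial label accounts for the first case, and (b)
and (c) account for the second. The word is unique because an initial
label is determined by its 1-type. To list the words, apply
Lemma~\ref{le:words} to $\aut$ with every $\Sigma_i=\Lambda_0$.
\end{proof}

\section{Binary Substructure Enumeration}

It remains to list the models of a satisfiable word. We choose all 2-types
that involve its first element, remove that element, and recurse.

\subsection{A Working Example}

As in~\cite{meng}, consider simple graphs without isolated vertices. Only
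two labels matter: $N$ for a vertex that still needs a neighbor, and $S$
for one that does not. Every word over $\{N,S\}$ is satisfiable except the
one-letter word $N$.

For $n=3$ we start from $NNN$. Vertex~1 must be joined to vertex~2, to
vertex~3, or to both. These choices leave the words $SN$, $NS$ and $SS$ on
the other two vertices. The first two words force the edge $\{2,3\}$ and
the last leaves it free, which gives the four models.

\subsection{Row Enumeration}

Let $w=\ell_1\cdots\ell_r$ with $r\ge1$ and $\ell_j=(\tau_j,D_j)$. A
\emph{row} for $w$ is a sequence $\rho=\pi_2\cdots\pi_r$, where $\pi_j$ is
a 2-type for the pair $(1,j)$. For quantifier-free $\psi$, the triple
$(\tau_1,\pi_j,\tau_j)$ determines the truth of $\psi(1,j)$ and of
$\psi(j,1)$.

\begin{definition}[Good rows]
The \emph{residual word} is $w/\rho=\ell_2'\cdots\ell_r'$, where
\[
\ell_j'=\bigl(\tau_j,\ D_j\setminus\{k:\beta_k(j,1)\text{ holds}\}\bigr).
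\]
The row $\rho$ is \emph{good} if
\begin{itemize}
\item[(i)] $\phi(1,j)$ and $\phi(j,1)$ hold for all $j>1$;
\item[(ii)] for each $k\in D_1$, $\beta_k(1,j)$ holds for some $j>1$;
\item[(iii)] $w/\rho$ is satisfiable.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:peel}
The models of $w$ correspond bijectively to the pairs $(\rho,\M)$, where
$\rho$ is a good row for $w$ and $\M$ is a model of $w/\rho$ on the
elements $2,\dots,r$.
\end{lemma}
\begin{proof}
A structure satisfying (a) is given by a row $\rho$ and, independently, by
its restriction $\M$ to $\{2,\dots,r\}$. Condition (b) splits into (i) and
condition (b) for $\M$. Condition (c) for element~1 is (ii). For $j>1$,
condition (c) says that the demands of $j$ not witnessed by element~1 are
witnessed inside $\M$. So the structure is a model of $w$ exactly when (i)
and (ii) hold and $\M$ is a model of $w/\rho$. The last condition
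implies~(iii).
\end{proof}

\begin{lemma}\label{le:rows}
The good rows for $w$ can be listed with delay $O(r)$.
\end{lemma}
\begin{proof}
Write a row as the word $(\ell_2,\pi_2)\cdots(\ell_r,\pi_r)$. At position
$j$, allow only the letters $(\ell_j,\pi_j)$ that make $\phi(1,j)$ and
$\phi(j,1)$ true. This enforces (i).

Conditions (ii) and (iii) are checked by an automaton whose states are
pairs $(D,q)$, with $D\subseteq[m]$ and $q$ a state of $\aut$. It starts
with $D=D_1$ and with $q$ initial. On reading $(\ell_j,\pi_j)$, it removes
from $D$ every $k$ for which $\beta_k(1,j)$ holds, and it feeds $\ell_j'$
to $\aut$. Both updates depend only on the letter read and on $\ell_1$. It
accepts if $D$ is empty and $q$ is accepting. There is one such automaton
for each of the finitely many labels $\ell_1$, so Lemma~\ref{le:words}
applies.
\end{proof}

\subsection{The Enumeration Algorithm}

Algorithm~\ref{alg:main} combines the two phases. In a call
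$\textsc{Rows}(i,w)$, the word $w$ labels the elements $i,\dots,n$. Each
loop draws its items one at a time and is suspended while its body runs.

\begin{algorithm}[t]
\caption{Listing the models of $\Gamma$ over $[n]$}\label{alg:main}
\begin{algorithmic}[1]
\For{each satisfiable $w\in\Lambda_0^n$}\Comment{Lemma~\ref{le:unary}}
  \State store the 1-types given by $w$
  \State \Call{Rows}{$1,w$}
\EndFor
\Statex
\Function{Rows}{$i,w$}
  \If{$w$ is empty}
    \State output the stored structure
  \Else
    \For{each good row $\rho$ for $w$}\Comment{Lemma~\ref{le:rows}}
      \State store $\rho$ as the 2-types of $(i,j)$, $j>i$
      \State \Call{Rows}{$i+1,w/\rho$}
    \EndFor
  \EndIf
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:peel} and induction on the length of $w$, a call
$\textsc{Rows}(i,w)$ produces each model of $w$ exactly once. By
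Lemma~\ref{le:unary}, the algorithm therefore outputs each model of
$\Gamma$ exactly once. If there is none, it stops after $O(n)$ steps.

Otherwise, consider the tree of calls, with the main loop as its root.
Every call receives a satisfiable word, by the main loop or by (iii). A
nonempty satisfiable word has a good row, by Lemma~\ref{le:peel}. Hence
all leaves have depth $n+1$. By Lemmas~\ref{le:unary} and~\ref{le:rows},
the children of a node are listed with delay $O(n)$, including the time to
store a row and form its residual word. By Lemma~\ref{le:tree}, the leaves
are visited with delay $O(n^2)$.

Writing out the structure at a leaf, without the fresh predicates of
Lemma~\ref{le:scott}, takes another $O(n^2)$ steps. Finally, all the
automata are computable from $\Gamma$.
\end{proof}

\begin{remark}\label{re:constants}
In Lemma~\ref{le:unary}, the set $\Sigma_i$ can be any subset of
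$\Lambda_0$, so unary facts about individual elements can be prescribed at
no extra cost. This also covers constants that name domain elements.
Represent a constant $c$ by a predicate $C$ prescribed to hold only at the
element it names, and rewrite $R(x,c)$ as $\exists y:C(y)\land R(x,y)$,
and similarly for the other atoms.
\end{remark}

\section{Conclusion and Discussion}

The quadratic delay of model enumeration for \fotwo comes from two facts:
a model has $n$ rows, and the good rows are recognized by a finite
automaton. Because the automata are computable, the delay is at most
$f(\Gamma)\,n^2$ word operations for a computable $f$. The fixed-parameter
tractability noted in~\cite{meng} thus follows from our proof as well.

The combinatorial content lies in Proposition~\ref{pr:threshold}, which
does not carry over to logics with counting quantifiers. Such a logic can
say that a graph is a perfect matching, and satisfiability then depends on
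the parity of $n$. An extension in that direction would have to keep more
than counts up to a threshold.

\end{document}
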